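\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Exa}[Thm]{Example}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\rmd}{\,\mathrm d}
\def\bq{\begin{quotation}}
\def\eq{\end{quotation}}

\begin{document}
\title{Almost $L^p$ induced representations\\ over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
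\maketitle

\begin{abstract}
\noindent Let $G$ be a semisimple group over a local field of any characteristic, $H$ an algebraic subgroup and $\pi$ a unitary representation of $H$. For every $p\geq2$ we give a necessary and sufficient condition for $\Ind_H^G\pi$ to be almost $L^p$. More generally, we determine which positive spherical functions dominate this representation. The proof rests on the multiplicative ergodic theorem.
\end{abstract}
{\footnotesize\tableofcontents}

\section{Introduction}

Let $G$ be a connected semisimple Lie group with finite center and $H$ a closed connected subgroup. Benoist and Kobayashi proved in \cite[Thm.~2.9]{BK2} that
\begin{equation}\label{eqBK}
L^2(G/H)\text{ is tempered}\iff \rho_{\g h}\leq\rho_{\g g/\g h}\ \text{ on }\g h .
\end{equation}
Here $\rho_V(Y)=\frac12\sum|\mathrm{Re}\,\alpha|$, the sum being over the eigenvalues $\alpha$ of $Y$ in $V$. The present paper extends this theorem to every local field, every unitary inducing representation and every exponent $p\geq2$, all at once.

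The introduction answers three questions.
\begin{itemize}
\item How far had the criterion \eqref{eqBK} already been extended?
\item What is the criterion for a general induced representation?
\item How does ergodic theory enter the proof?
\end{itemize}

\subsection{Earlier criteria}

The following results all concern real groups.
\begin{itemize}
\item For reductive $H$, the paper \cite{BK1} decides whether $L^2(G/H)$ is almost $L^p$ when $p$ is an even integer.
\item The paper \cite{BK4} allows a non-reductive algebraic group $G$, and decides whether $L^2(G/H)$ is tempered under a Levi factor of $G$.
\item Benoist and Liang \cite{BL} express the integrability exponent of $L^2(G/H)$, for any closed subgroup $H$, as a rate of volume growth. When $H$ has finitely many components and this exponent exceeds $2$, they show that it equals $\sup\rho_{\g g}/\rho_{\g g/\g h}$.
\item The closest work is that of Liang \cite{Li}. For a semialgebraic subgroup $H$ and an arbitrary unitary representation $\pi$, he characterizes the temperedness of $\Ind_H^G\pi$ by the decay of the coefficients of $\pi$. He also treats non-reductive $G$, and settles a conjecture of \cite{BK4} on parabolic induction.
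\end{itemize}
Thus exponents $p>2$ were understood for the trivial representation $\pi$, and general representations $\pi$ were understood for $p=2$.

\subsection{The criterion for $\Ind_H^G\pi$}

Let $G$ be a semisimple group over a local field $k$, let $H$ be an algebraic subgroup and let $\pi$ be a unitary representation of $H$. For a direction $Y$ in a maximal split torus of $H$, let $\delta_\pi(Y)\in[0,\infty]$ be the exponential rate at which the smooth matrix coefficients of $\pi$ decay along $Y$ (Definition \ref{defdelta}). We prove that, for every real $p\geq2$,
\begin{equation}\label{eqmain}
\Ind_H^G\pi\text{ is almost }L^p\iff
\rho_{\g g}\leq p\,(\rho_{\g g/\g h}+\delta_\pi).
\end{equation}
The same holds under the hypotheses of \eqref{eqBK}, with $Y$ running over $\g h$. Since $\delta_{\mathbf 1}=0$, the case $\pi=\mathbf 1$, $p=2$ is \eqref{eqBK}.

The equivalence \eqref{eqmain} is a special case of Theorem \ref{thmmain}. There the exponent $p$ is replaced by a convex set $\La$ of parameters of spherical functions, which records the decay in each direction of the Weyl chamber separately. The group $G$ may also have a unipotent radical.

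To our knowledge the criterion is new for general $\pi$ when $p>2$, even over $\R$, and for general $\pi$ over non-archimedean fields. In positive characteristic it is new already for $\pi=\mathbf 1$ and $p=2$. There $H$ need not have a Levi factor. The range $p\geq2$ cannot be enlarged (Remark \ref{remlimits}).

\subsection{Strategy of proof}

The direct implication is local. If $B$ is a small neighborhood of $e$ and $a$ lies in a split torus of $H$, the set $H\cap BaB$ can be described exactly. This lets us read the coefficients of $\pi$ at $a$ from those of $\Pi:=\Ind_H^G\pi$, with a loss of $e^{\rho_{\g g/\g h}}$.

For the converse, the proofs in \cite{BK2} and \cite{Li} use Levi decompositions and an induction on the dimension, and \cite{Li} also uses Mackey analysis. We use none of these. Let $F$ be a self-adjoint test function on $G$ and let $T$ be the compression of $\Pi(F)$ to a compact subset of $G/H$. Then $\|T\|^n=\|T^n\|$, and $T^n$ is an integral over words of length $n$ whose letters lie in a compact subset of $H$. Call a word \emph{good} if its product is $c\,a\,c'$, with $a$ in a split torus of $H$ and $c,c'$ of small exponential size. There are three steps.
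\begin{itemize}
\item By Oseledets' theorem, long words are good with high probability for every stationary process (Proposition \ref{proose}).
\item By compactness, \emph{every} sufficiently long word splits, at some scale, into blocks most of which are good (Lemma \ref{lemcut}).
\item The inequality in the criterion is exactly what is needed to bound the contribution of a good block (Lemma \ref{lemgood}).
\end{itemize}
Since $\pi$ has no positivity, the cancellations inside $T^n$ must be preserved. We therefore arrange the splitting as a partition of the set of words into few product sets.

Several ideas are borrowed. Bounding a norm through high powers comes from \cite{CHH}. Domination by spherical functions is studied in \cite{Co} and \cite{LWW}. The symmetric measures and the formula \eqref{eqcoef} follow \cite{BL}, and Proposition \ref{prodirect} plays the role of the ``descending'' estimates of \cite{Li}. Reading Oseledets' theorem as the tracking of a ray goes back to \cite{Ka}. Splitting a power of an operator according to words is reminiscent of \cite{An}.

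\subsection{Organization}

Section \ref{secdef} contains the definitions and the main theorem. Section \ref{secpre} collects geometric lemmas and proves the direct implication. Section \ref{secose} proves the converse. Section \ref{secexa} gives consequences and examples.

\section{Definitions and main result}\label{secdef}

We write $f\ll f'$ for $f\leq Cf'$, and $f\asymp f'$ for $f\ll f'\ll f$. The constant $C$ may change from line to line. Hilbert spaces are separable.

\subsection{Groups and induced representations}
\bq
We fix the groups, their measures and a model for induction.
\eq

\subsubsection{The two settings}
The field $k$ is either $\R$ or a non-archimedean local field. In the second case $q$ is the residue cardinality, $\varpi$ is a uniformizer and $|\varpi|=q^{-1}$. Complex groups are regarded as real groups. We treat two settings together.
\begin{itemize}
\item[(A)] $G=L\ltimes U$ is the group of $k$-points of the semidirect product of a connected reductive $k$-group and a smooth connected unipotent $k$-group. The subgroup $H$ is the group of $k$-points of a smooth closed $k$-subgroup $\mathbf H$. We fix a maximal $k$-split torus $\mathbf A$ of $\mathbf H$.
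\item[(B)] $k=\R$, $G=L$ is a connected semisimple Lie group with finite center, $U=\{e\}$, and $H$ is a closed connected subgroup.
\end{itemize}
The smoothness of $\mathbf H$ costs nothing, since $\mathbf H$ can be replaced by the Zariski closure of its $k$-points. Let $\theta\colon G\to L$ be the projection.

Let $\iota\colon G\to\SL_d(k)$ be, in (A), a closed embedding in which $\mathbf A$ is diagonal and, in (B), the adjoint representation. Put
$$\ell(g)=\log\max(\|\iota(g)\|,\|\iota(g)^{-1}\|),$$
using the operator norm for the Euclidean or the sup norm on $k^d$. For $\Gamma=G$, $H$ or $L$, put $\Gamma_R=\{c\in\Gamma:\ell(c)\leq R\}$. Balls of $\SL_d(k)$ have at most exponential volume. Taking a maximal $1$-separated subset of $\Gamma_R$, we see that for $R\geq1$
\begin{equation}\label{eqcover}
\Gamma_R\text{ is covered by at most $e^{CR}$ sets $c\,\Gamma_1$ with }c\in\Gamma_R,
\end{equation}
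and similarly by sets $\Gamma_1c$. If $k\neq\R$ and $m\geq1$, let $J_m\subset\GL_d(k)$ be the group of integral matrices congruent to $1$ modulo $\varpi^m$.

\subsubsection{Measures and smooth vectors}
Let $\rmd_lg$ be a left Haar measure on $\Gamma$ and let $\Delta_\Gamma=|\det\Ad|^{-1}$. Then $\rmd_rg=\Delta_\Gamma^{-1}\rmd_lg$ is a right Haar measure, and $\nu_\Gamma=\Delta_\Gamma^{-1/2}\rmd_lg$ is invariant under inversion. We identify a function $F$ with the measure $F\nu_\Gamma$, and an element $g$ with its Dirac mass. This defines $\sigma(F)$ for a unitary representation $\sigma$, as well as convolutions such as $F*g*F'$. We have $F^*(g)=\overline{F(g^{-1})}$ and
$$F*F'(g)=\int_\Gamma F(gg_1^{-1})F'(g_1)\rmd_rg_1 .$$
For $F\geq0$ supported in a symmetric compact set $B$, it follows that
\begin{equation}\label{eqsmooth}
F^{*(n+2)}(g)\leq\sup_{x\in BgB}\|F*x*F\|_\infty\int_{BgB}F^{*n}\rmd\nu_\Gamma .
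\end{equation}

Let $v$ be a smooth vector of $\sigma$. If $k=\R$, its Sobolev norm $\|v\|_r$ is the maximum of $\|\sigma(D)v\|$ over the monomials $D$ of degree at most $r$ in a fixed basis of the Lie algebra. Otherwise we put $\|v\|_r=q^{rm}\|v\|$, where $m\geq1$ is least such that $J_m\cap\Gamma$ fixes $v$. In both cases
\begin{equation}\label{eqsob}
\|\sigma(c)v\|_r\ll e^{Cr\ell(c)}\|v\|_r\qquad(c\in\Gamma).
\end{equation}
On a real Lie group, a parametrix for a high power of a Laplacian gives, for every $r$, two functions $f_1,f_2\in C_c^r$ and two elements $D_1,D_2$ of the enveloping algebra such that
\begin{equation}\label{eqpara}
e=f_1*D_1+f_2*D_2 .
\end{equation}

\subsubsection{Induced representations}
Let $X=G/H$ and let $s\colon X\to G$ be a Borel section which maps compact sets to relatively compact sets. Define a Radon measure $\rmd x$ on $X$ by $\rmd_rg=\rmd x\rmd_rh$ for $g=s(x)h$. The space of $\Pi=\Ind_H^G\pi$ consists of the functions $\xi$ on $G$ such that
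$$\xi(gh)=\Delta_H(h)^{1/2}\pi(h)^{-1}\xi(g),\qquad
\|\xi\|^2=\int_X\|\xi(s(x))\|^2\rmd x<\infty .$$
The action is $\Pi(g_0)\xi(g)=\Delta_G(g_0)^{1/2}\xi(g_0^{-1}g)$. For $F\in C_c(G)$ and $x,y\in X$, define $F_{x,y}\in C_c(H)$ by $F_{x,y}(h)=F(s(x)hs(y)^{-1})$. Substituting $\rmd_rg=\rmd y\rmd_rh$ gives
\begin{align}
\Pi(F)\xi\,(s(x))&=\int_X\pi(F_{x,y})\,\xi(s(y))\rmd y,\label{eqkernel}\\
(F*F')_{x,z}&=\int_XF_{x,y}*F'_{y,z}\rmd y.\label{eqcomp}
\end{align}
For $f\in C_c(G)$ put $I(f,v)(g)=\int_Hf(gh)\pi(h)v\rmd\nu_H(h)$. Then we have $\Pi(F)I(f,v)=I(F*f,v)$, and the same substitution gives
\begin{equation}\label{eqcoef}
\langle\Pi(F)I(f,v),I(f',w)\rangle=\big\langle\pi\big((f'^**F*f)|_H\big)v,w\big\rangle .
\end{equation}

\subsection{Decay of matrix coefficients}
\bq
We measure the decay of a representation of $L$ by spherical functions.
\eq

Let $K$ be a maximal compact subgroup of $L$, special if $k\neq\R$. Let $\g a$ be the Cartan subspace of $L$, that is, the real span of the cocharacters of a maximal split torus. Let $W$ be the Weyl group, $\kappa\colon L\to\g a^+$ the Cartan projection and $\rho$ the half sum of the positive roots with multiplicities. For $\la\in\g a^*$ let $\ph_\la>0$ be the spherical function, normalized so that $\ph_0$ is the Harish-Chandra function $\Xi$.

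We use the following classical facts; see \cite[Chap.~V and VII]{Kn}, \cite{Mac} and \cite[I.1 and II.1]{Wa}. The map $f\mapsto\int f\ph_\la$ is multiplicative on $K$-bi-invariant functions. One has $\ph_{w\la}=\ph_\la$ for $w\in W$, and $\ph_\la(g^{-1})=\ph_{-\la}(g)$. For dominant $\la$ in a bounded set,
\begin{equation}\label{eqsph}
e^{(\la-\rho)\kappa(g)}\ll\ph_\la(g)\leq e^{\la\kappa(g)}\Xi(g),\qquad
\Xi(g)\ll(1+\ell(g))^Ce^{-\rho\kappa(g)} .
\end{equation}
One has $\|\kappa(cgc')-\kappa(g)\|\ll1+\ell(c)+\ell(c')$. Finally, if $B$ is a compact neighborhood of $e$ and $f,f'$ are supported in $B$, then
\begin{equation}\label{eqvolL}
\nu_L(BgB)\asymp e^{2\rho\kappa(g)},\qquad
\|f*g*f'\|_\infty\ll\|f\|_\infty\|f'\|_\infty\,e^{-2\rho\kappa(g)} .
\end{equation}

From now on, $\La\subset\g a^*$ is a non-empty compact convex set, invariant under $W$ and under $-1$. Its support function is $\mu=\mu_\La=\max_{\la\in\La}\la$. For $f\in C_c(L)$, put
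$$f^\sharp(g)=\max_{k_1,k_2\in K}|f(k_1gk_2)|,\qquad
\Phi_\La(f)=\max_{\la\in\La}\int_Lf^\sharp\ph_\la\rmd\nu_L .$$

\begin{Def}
A unitary representation $\sigma$ of $L$ is \emph{$\La$-tempered} if $\|\sigma(f)\|\leq\Phi_\La(f)$ for all $f\in C_c(L)$. It is \emph{almost $L^p$} if the coefficients of the vectors of some dense subspace lie in $L^{p+\eps}(L)$ for all $\eps>0$.
\end{Def}

Since $\La=-\La$, we have $\Phi_\La(f^**f)\leq\Phi_\La(f)^2$. It therefore suffices to test the inequality on self-adjoint $f$.

Given $g$, choose a dominant $\la\in\La$ with $\la\kappa(g)=\mu\kappa(g)$. Since $\int(f^\sharp)^{*n}\ph_\la\leq\Phi_\La(f)^n$, the lower bound in \eqref{eqsph} gives
\begin{equation}\label{eqmass}
\int_{BgB}|f|^{*n}\rmd\nu_L\ll\Phi_\La(f)^n\,e^{(\rho-\mu)\kappa(g)},
\end{equation}
uniformly in $n\geq1$ and $g$.

The next proposition is a variant of results of \cite{CHH}, \cite{Co} and \cite{SW}. We include a proof which is valid over every local field.

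\begin{Prop}\label{prochh}
For a unitary representation $\sigma$ of $L$, the following are equivalent.\\
$(a)$ The representation $\sigma$ is $\La$-tempered.\\
$(b)$ There is $r$ such that $|\langle\sigma(g)v,w\rangle|\ll e^{\mu\kappa(g)}\Xi(g)\|v\|_r\|w\|_r$ for all smooth $v,w$ and all $g$.\\
$(c)$ For all $v$ in some dense subspace and all $\eps>0$, the function $\langle\sigma(g)v,v\rangle$ is $O(e^{(\mu-\rho)\kappa(g)+\eps\ell(g)})$.

Moreover, $\{0\}$-tempered means tempered. If $L$ is semisimple, $2\leq p<\infty$ and $\La_p$ is the convex hull of $(1-\frac2p)W\rho$, then $\La_p$-tempered means almost $L^p$.
\end{Prop}

\begin{proof}
Assume $(a)$. By \eqref{eqsph} and \eqref{eqvolL}, for $f,f'$ supported in a fixed compact set,
\begin{equation}\label{eqgard}
\|\sigma(f)\sigma(g)\sigma(f')\|\leq\Phi_\La(f*g*f')\ll\|f\|_\infty\|f'\|_\infty\,e^{\mu\kappa(g)}\Xi(g).
\end{equation}
If $k=\R$, we deduce $(b)$ from \eqref{eqpara}. Otherwise we take for $f,f'$ the normalized indicator functions of congruence subgroups. Clearly $(b)$ implies $(c)$.

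For self-adjoint $f$, the spectral theorem gives
\begin{equation}\label{eqpower}
\|\sigma(f)\|=\sup_v\lim_{n\to\infty}\Big(\int_Lf^{*2n}(g)\langle\sigma(g)v,v\rangle\rmd\nu_L(g)\Big)^{1/2n},
\end{equation}
where $v$ runs over any dense subspace. By \eqref{eqsmooth}, \eqref{eqvolL} and \eqref{eqmass}, we have $|f|^{*n}\ll\Phi_\La(f)^ne^{-(\rho+\mu)\kappa}$ for $n\geq3$. The support of $f^{*n}$ lies in $L_{Cn}$, and the integral of $e^{-2\rho\kappa}$ over $L_{Cn}$ grows polynomially in $n$. Hence $(c)$ implies $(a)$.

If $\sigma$ is tempered, then $\|\sigma(f)\|\leq\|\la_L(f^\sharp)\|=\int f^\sharp\,\Xi$ by Herz's principle \cite{He}, where $\la_L$ is the regular representation. Conversely, assume $(b)$ with $\mu=0$. Apply the Cauchy--Schwarz inequality in \eqref{eqpower}, together with $\|f^{*2n}\|_2\leq\|\la_L(f)\|^{2n-1}\|f\|_2$. This gives $\|\sigma(f)\|\leq\|\la_L(f)\|$, so $\sigma$ is tempered.

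Let $L$ be semisimple. For $\La=\La_p$, the function $e^{\mu\kappa}\Xi$ lies in $L^{p+\eps}$, so $(b)$ implies that $\sigma$ is almost $L^p$. Conversely, assume that $\sigma$ is almost $L^p$ and let $p<p_1<p_2$. Then $|f|^{*n}\ll\Phi_{\La_{p_2}}(f)^ne^{-(2-2/p_2)\rho\kappa}$, and this exponential lies in the dual of $L^{p_1}$. H\"older's inequality in \eqref{eqpower} gives $\|\sigma(f)\|\leq\Phi_{\La_{p_2}}(f)$. Now let $p_2$ tend to $p$.
\end{proof}

\subsection{The functions $\rho_V$ and $\delta_\pi$}
\bq
We define the quantities which appear in the criterion.
\eq

The space of \emph{directions} of $H$ is
$$\mathcal Y=X_*(\mathbf A)\otimes\R\ \text{ in (A)},\qquad \mathcal Y=\g h\ \text{ in (B)} .$$
If $k=\R$, then $\mathcal Y\subset\g h$ and we put $a_Y=\exp Y$. Otherwise we put $a_Y=y(\varpi^{-1})$, where $y\in X_*(\mathbf A)$ is a lattice point nearest to $Y/\log q$.

For an algebraic $H$-module $V$ in (A), we put $\rho_V(Y)=\frac12\sum|\alpha(Y)|$, the sum being over the weights $\alpha$ of $\mathbf A$ with multiplicities. In (B), $\rho_V$ is as in \eqref{eqBK}. We regard $\g l=\g g/\g u$ as an $H$-module. Put
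$$Y^+=\lim_{t\to+\infty}\tfrac1t\kappa(\theta(a_{tY}))\in\g a^+ .$$
Then $\rho_{\g l}(Y)=2\rho(Y^+)$. We write $\mu_\La(Y)$ for $\mu_\La(Y^+)$.

\begin{Def}\label{defdelta}
Let $\pi$ be a unitary representation of $H$ and $Y\in\mathcal Y$. The \emph{decay rate} $\delta_\pi(Y)\in[0,\infty]$ is the supremum of the real numbers $\delta$ for which there exist $C$ and $r$ such that
$$|\langle\pi(a_{tY})v,w\rangle|\leq Ce^{-t\delta}\|v\|_r\|w\|_r\quad\text{for all $t\geq0$ and all smooth }v,w .$$
\end{Def}

For a representation $\Pi$ of $G$ we define $\delta_\Pi(Y)$ in the same way, with the Sobolev norms of $G$. When $k=\R$, the uniform boundedness principle shows that $\delta_\pi(Y)$ is the best rate shared by all coefficients of smooth vectors. No uniformity in $Y$ is required.

\subsection{The criterion}
\bq
We now state the main theorem.
\eq

For $F\in C_c(G)$, let $\overline F\in C_c(L)$ be the image under $\theta$ of the measure $|F|$. When $G=L$, it is simply $|F|$.

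\begin{Thm}\label{thmmain}
Let $G$ and $H$ be as in {\rm (A)} or {\rm (B)}, let $\pi$ be a unitary representation of $H$ and let $\Pi=\Ind_H^G\pi$. The following are equivalent.\\
$(i)$ The restriction of $\Pi$ to $L$ is $\La$-tempered.\\
$(ii)$ One has $\frac12\rho_{\g l}\leq\rho_{\g g/\g h}+\delta_\pi+\mu_\La$ on $\mathcal Y$.\\
$(iii)$ One has $\|\Pi(F)\|\leq\Phi_\La(\overline F)$ for all $F\in C_c(G)$.
\end{Thm}

Since $\mu_{\La_p}=(\frac12-\frac1p)\rho_{\g l}$, Proposition \ref{prochh} gives the following.

\begin{Cor}\label{corLp}
$1)$ If $G$ is semisimple and $2\leq p<\infty$, then $\Ind_H^G\pi$ is almost $L^p$ if and only if $\rho_{\g g}\leq p\,(\rho_{\g g/\g h}+\delta_\pi)$ on $\mathcal Y$.\\
$2)$ If $G$ is reductive, then $\Ind_H^G\pi$ is tempered if and only if $\rho_{\g h}\leq\rho_{\g g/\g h}+2\delta_\pi$ on $\mathcal Y$.
\end{Cor}

\begin{Rem}
In setting (A) with $k=\R$ and $\La=\{0\}$, Theorem \ref{thmmain} is a form of Liang's results \cite[Thms.~1.8 and 1.9, Cor.~1.7]{Li}. He also allows finite covers and disconnected groups $G$.
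\end{Rem}

\begin{Rem}\label{remlimits}
Part $1)$ of the corollary fails for $p<2$. Take $H=G$ non-compact and $\pi=\la_G$. This representation is almost $L^p$ for every $p$. However $\delta_\pi=\frac12\rho_{\g g}$, because $\|\la_G(f*g*f)\|\asymp\Xi(g)$ for a non-zero $K$-bi-invariant $f\geq0$. The corollary also fails for arbitrary closed subgroups $H$, as lattices show. In positive characteristic we do not treat ambient groups $G$ without a Levi factor.
\end{Rem}

\section{Preliminary proofs}\label{secpre}

\subsection{A flat in $H$}\label{secflat}
\bq
We single out the space $\g b\subset\mathcal Y$ of directions that will be used in the converse implication.
\eq

In setting (A) we put $\g b=\mathcal Y$.

In setting (B), let $H'$ be the Zariski closure of $\Ad H$ and let $\g h'\subset\g g$ be its Lie algebra. By a theorem of Chevalley, $[\g h',\g h']=[\g h,\g h]\subset\g h$; see \cite[\S7]{Bo}. Choose a Levi decomposition $\g h'=\g s\ltimes\g v$ and a maximal split abelian subalgebra $\g a'$ of $\g s$. Let $\g c$ be the sum of the compact part of the center of $\g s$ and of the centralizer of $\g s$ in $\g v$. The elements $Z$ of $\g c$ commute with $\g a'$ and satisfy $\ell(\exp Z)\ll\log(2+\|Z\|)$. Choose a linear map
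$$j\colon\g a'\cap(\g h+\g c)\to\g h\quad\text{with}\quad j(Y_1)-Y_1\in\g c ,$$
and let $\g b$ be its image. The hyperbolic part of $j(Y_1)$ is $Y_1$.

In both settings, the following holds for $Y,Y'\in\g b$:
\begin{gather}
1+\ell(a_Y)\asymp1+\|Y\|,\qquad
\ell(a_{Y+Y'}^{-1}a_Ya_{Y'})\ll\log(2+\|Y\|+\|Y'\|),\label{eqflat}\\
\|\kappa(\theta(a_Y))-Y^+\|\ll\log(2+\|Y\|).\label{eqflat2}
\end{gather}
The functions $\rho_V$ and $\mu_\La$ are continuous and positively homogeneous on $\g b$.

\subsection{The big cell}\label{seccell}
\bq
We describe the part of $H$ which lies near an element $a_Y$.
\eq

Let $Y\in\mathcal Y$. Every algebraic representation of $\GL_d$ is graded by real numbers: by the hyperbolic part $Y_h$ of $Y$ if $k=\R$, and by the cocharacter $y$ defining $a_Y$ otherwise. In (A), let $M$ be the subgroup of $\GL_d(k)$ preserving the grading of $k^d$. Let $N^-$ and $N^+$ be the block unipotent subgroups which lower and raise it. In (B), let $M$ be the centralizer of $Y_h$ in $G$ and let $N^\pm=\exp\g g_\pm$, where $\g g=\g g_-\oplus\g g_0\oplus\g g_+$ according to the sign of the grading. In both settings, conjugation by $a_Y$ contracts $N^-$ and expands $N^+$.

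Let $\Gamma$ be $G$ or $H$, with Lie algebra $\gamma=\gamma_-\oplus\gamma_0\oplus\gamma_+$. Write $N^\pm_\Gamma$ and $M_\Gamma$ for the intersections with $\Gamma$. Their Lie algebras are $\gamma_\pm$ and $\gamma_0$; in (A) this is \cite[Prop.~2.1.8]{CGP}.

\begin{Lem}\label{lemcell}
Let $n\in N^-$, $m\in M$ and $n'\in N^+$. If $nmn'\in\Gamma$, then $n$, $m$ and $n'$ belong to $\Gamma$.
\end{Lem}

\begin{proof}
In (A), $\Gamma$ is the stabilizer of a line $kv$ in an algebraic representation of $\GL_d$, by Chevalley's theorem \cite[Thm.~5.1]{Bo}. The vector $v$ is homogeneous. If $nmn'v=cv$, then $mn'v=c\,n^{-1}v$. The left side is $mv$ plus terms of higher degree. The right side is $cv$ plus terms of lower degree. Hence $n'v=v$, $nv=v$ and $mv=cv$.

In (B), there is nothing to prove for $\Gamma=G$. For $\Gamma=H$, the same argument shows that $\Ad n$ and $\Ad n'$ lie in $H'$. Their logarithms then lie in $[Y_h,\g h']\subset\g h$. So $n,n'\in H$, and therefore $m\in H$.
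\end{proof}

Suppose that $k\neq\R$. Put $a=a_Y$ and $J=J_m$. Then $J=J^-J^0J^+$ and $JaJ=J^-J^0aJ^+$, where $J^\pm=J\cap N^\pm$ and $J^0=J\cap M$. Lemma \ref{lemcell} shows that $J_\Gamma:=J\cap\Gamma$ has the same factorization, and that
\begin{equation}\label{eqiwa}
\Gamma\cap JaJ=J_\Gamma aJ_\Gamma,\qquad
\nu_\Gamma(J_\Gamma aJ_\Gamma)=\nu_\Gamma(J_\Gamma)\,e^{\rho_\gamma(y\log q)} .
\end{equation}
For the second equality, note that $J_\Gamma aJ_\Gamma$ is a union of $[J_\Gamma^-:aJ_\Gamma^-a^{-1}]=|\det\Ad a|_{\gamma_-}|^{-1}$ left cosets, each of measure $|\det\Ad a|^{1/2}\nu_\Gamma(J_\Gamma)$.

Suppose that $k=\R$. The product map identifies $N^-_\Gamma\times M_\Gamma\times N^+_\Gamma$ with an open subset of $\Gamma$. Computing its Jacobian gives
\begin{equation}\label{eqhaar}
\rmd\nu_\Gamma(nmn')=w_\Gamma(m)\rmd n\rmd\nu_{M_\Gamma}(m)\rmd n',\quad
w_\Gamma(m)=\frac{|\det\Ad m|_{\gamma_+}|^{1/2}}{|\det\Ad m|_{\gamma_-}|^{1/2}} .
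\end{equation}
For $t\geq0$ one has $w_\Gamma(a_{tY})=e^{t\rho_\gamma(Y)}$, and $\nu_{M_\Gamma}$ is invariant under translation by $a_{tY}$.

\begin{Lem}\label{lemvol}
Let $\Gamma=G$ or $H$. There is a constant $C$ with the following property. For $Y\in\g b$, $R\geq1+\log(2+\|Y\|)$, $g\in\Gamma_Ra_Y\Gamma_R$ and $f\in C_c(\Gamma)$,
$$\nu_\Gamma(\Gamma_Ra_Y\Gamma_R)\leq e^{\rho_\gamma(Y)+CR},\qquad
\|f*g*f\|_\infty\ll e^{-\rho_\gamma(Y)+CR},$$
where the implied constant depends only on $f$.
\end{Lem}

\begin{proof}
Let $B$ be a symmetric compact neighborhood of $e$, and put $a=a_Y$. Let $v(a)$ be the left Haar measure of $B\cap aBa^{-1}$. By a covering argument, changing $B$ changes $v(a)$ by a bounded factor. With respect to the left Haar measure, the density of $1_B*a*1_B$ is $\ll v(a)$ everywhere, and that of $1_{B^2}*a*1_{B^2}$ is $\gg v(a)$ on $BaB$. Hence, with $u(a)=|\det\Ad a|^{1/2}/v(a)$,
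$$\nu_\Gamma(BaB)\ll u(a),\qquad\|1_B*a*1_B\|_\infty\ll u(a)^{-1}.$$

If $k\neq\R$, we take $B=J_\Gamma$ and get $u(a)\asymp e^{\rho_\gamma(Y)}$, as in \eqref{eqiwa}. If $k=\R$, we take for $B$ the exponential of a small ball of $\gamma$. The exponential map is injective on the conjugation-invariant set of elements with small spectrum. So $v(a)\asymp\prod\min(1,s_i)$, where the $s_i$ are the singular values of $\Ad a$ on $\gamma$. Thus $u(a)\asymp\prod\max(s_i,s_i^{-1})^{1/2}$, and this equals $e^{\rho_\gamma(Y)+O(\log(2+\|Y\|))}$.

The lemma now follows from \eqref{eqcover}, since translation by an element of $\Gamma_R$ multiplies $\nu_\Gamma$ by a factor $e^{O(R)}$.
\end{proof}

\subsection{The direct implication}
\bq
We prove the implications $(iii)\Rightarrow(i)\Rightarrow(ii)$ of Theorem \ref{thmmain}.
\eq

\begin{Prop}\label{prodirect}
Let $\Pi=\Ind_H^G\pi$. Then $\delta_\Pi\leq\delta_\pi+\rho_{\g g/\g h}$ on $\mathcal Y$.
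\end{Prop}

\begin{proof}
{\bf First case: $k\neq\R$.} Let $a=y(\varpi^{-1})$ and $J=J_m$, and let $v,w$ be fixed by $J_H$. Apply \eqref{eqcoef} with $f=f'=1_{J_G}$ and $F=1_{J_GaJ_G}$. By \eqref{eqiwa}, the restriction $F|_H$ is the indicator function of $J_HaJ_H$, and we obtain
$$\langle\pi(a)v,w\rangle=e^{\rho_{\g g/\g h}(y\log q)}\langle\Pi(a)\xi,\xi'\rangle .$$
Here $\xi$ and $\xi'$ are the vectors $I(f,v)$ and $I(f,w)$, divided by $(\nu_G(J_G)\nu_H(J_H))^{1/2}$. They are fixed by $J_G$, and have norms $\|v\|$ and $\|w\|$. The claim follows.

\medskip
{\bf Second case: $k=\R$.} Fix $Y\in\mathcal Y$ and $\delta<\delta_\Pi(Y)$, and let $r$ be a Sobolev order for the rate $\delta$. Put $a=a_{tY}$ with $t\geq0$. Choose a decomposition \eqref{eqpara} on $G$ with $f_i\in C_c^r(G)$, and let $r_1$ bound the orders of $D_1$ and $D_2$.

Fix a function $\vartheta\in C_c^{2r_1}(N^-_G\times M_G\times N^+_G)$. Define $F_t$ on $G$ by
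$$F_t(nman')=\vartheta(n,m,n'),$$
and by $0$ outside the big cell. We claim that the left and right derivatives of $F_t$ of total order at most $2r_1$ are $O((1+t)^C)$.

Indeed, let $Z\in\g g$. For small $s$, write $e^{sZ}n=n_sm_sn'_s$ and $n'e^{sZ}=\tilde n_s\tilde m_s\tilde n'_s$ in the big cell. Then
\begin{align*}
e^{sZ}\,nman'&=n_s\cdot m_sm\cdot a\cdot\big((ma)^{-1}n'_s(ma)\big)n',\\
nman'\,e^{sZ}&=n\big((ma)\tilde n_s(ma)^{-1}\big)\cdot m(a\tilde m_sa^{-1})\cdot a\cdot\tilde n'_s .
\end{align*}
So, in the coordinates $(n,m,n')$, the invariant vector fields have smooth coefficients which depend on $t$ only through $\Ad a^{-1}|_{\g g_+}$ and $\Ad a|_{\g g_-\oplus\g g_0}$, and in an affine way. These matrices grow at most polynomially in $t$. This proves the claim.

By \eqref{eqpara} we have $F_t=\sum_{i,j}f_i*F_t^{ij}*f_j^*$, where $F_t^{ij}=D_i*F_t*D_j^*$. These functions are supported in $BaB$ for a fixed compact set $B$. By the claim and \eqref{eqhaar}, their $L^1$-norms are $\ll(1+t)^Ce^{t\rho_{\g g}(Y)}$. The vectors $I(f_j^*,v)$ are of class $C^r$, with Sobolev norm $\ll\|v\|$. Hence \eqref{eqcoef} and \eqref{eqsob} give
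\begin{equation}\label{eqrestr}
\|\pi(F_t|_H)\|\ll(1+t)^Ce^{t(\rho_{\g g}(Y)-\delta)} .
\end{equation}

Now let $\phi_1,\phi_2,\phi_3$ be compactly supported functions of class $C^{2r_1}$ on $N^-_H$, $M_H$ and $N^+_H$. Choose for $\vartheta$ an extension of $\phi_1(n)\phi_2(m)\phi_3(n')/w_H(m)$. By Lemma \ref{lemcell} and \eqref{eqhaar},
$$\pi(F_t|_H)=e^{t\rho_{\g h}(Y)}\,\pi(\phi_1)\pi(\phi_2)\pi(a)\pi(\phi_3).$$
Apply \eqref{eqpara} on these three groups. Every smooth $v$ is then a sum of two vectors $\pi(\phi_3)v'$, and every smooth $w$ is a sum of four vectors $\pi(\phi_2)^*\pi(\phi_1)^*w'$. The functions $\phi_i$ are taken from a fixed finite set, and $\|v'\|\ll\|v\|_{r_2}$, $\|w'\|\ll\|w\|_{r_2}$ for a fixed $r_2$. So \eqref{eqrestr} gives
$$|\langle\pi(a_{tY})v,w\rangle|\ll(1+t)^Ce^{-t(\delta-\rho_{\g g/\g h}(Y))}\|v\|_{r_2}\|w\|_{r_2}.\qedhere$$
\end{proof}

\begin{proof}[Proof of $(iii)\Rightarrow(i)\Rightarrow(ii)$]
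Assume $(iii)$. Let $f\in C_c(L)$ and let $\psi_j\geq0$ be an approximate identity in $C_c(U)$. Then $F_j=f*\psi_j$ belongs to $C_c(G)$ and $\overline{F_j}=|f|$. Since $\Pi(F_j)$ converges strongly to $\Pi|_L(f)$, we get $(i)$.

Assume $(i)$. In (A), the torus $\mathbf A$ is conjugate under $G$ to a torus of $L$, by \cite[Thm.~C.2.3]{CGP}. The Sobolev norms of $G$ dominate those of $L$. So, in both settings, Proposition \ref{prochh}$(b)$ gives $\delta_\Pi\geq\frac12\rho_{\g l}-\mu_\La$ on $\mathcal Y$. Proposition \ref{prodirect} then gives $(ii)$.
\end{proof}

\section{Using the multiplicative ergodic theorem}\label{secose}

It remains to prove $(ii)\Rightarrow(iii)$. In this section $\Omega$ is a compact subset of $H$.

\subsection{Stationary products in $H$}
\bq
We show that a stationary product of elements of $H$ follows a line in the flat $\g b$.
\eq

We use the two-sided form of Oseledets' theorem, which holds over every local field; see \cite{Ra} and \cite[Chap.~V, \S2]{Mar}. Let $(g_n)_{n\in\Z}$ be a bounded measurable cocycle with values in $\GL_d(k)$, over an invertible measure-preserving transformation of a probability space. Then, almost surely, there are a basis $(e_i)$ of $k^d$ and real numbers $\chi_i$ such that
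\begin{equation}\label{eqose}
\log\|g_ne_i\|=n\chi_i+o(|n|)\quad\text{as }n\to\pm\infty .
\end{equation}

\begin{Prop}\label{proose}
There is a constant $R_0\geq1$, depending only on $\Omega$, with the following property. Let $\mathbb P$ be a shift-invariant probability measure on $\Omega^\Z$. For $\mathbb P$-almost every $\omega$ there exist $Y\in\g b$ with $\|Y\|<R_0$, and elements $z_n\in H$ with $\ell(z_n)=o(|n|)$, such that
$$\omega_{i+1}\cdots\omega_j=z_i\,a_{iY}^{-1}a_{jY}\,z_j^{-1}\quad\text{for all integers }i<j .$$
\end{Prop}

\begin{proof}
Define a cocycle by $g_0=e$ and $g_n=\omega_n^{-1}g_{n-1}$ for $n\in\Z$. Then $\omega_{i+1}\cdots\omega_j=g_ig_j^{-1}$. It suffices to find $Y\in\g b$ and $c\in H$ such that $z_n:=g_nc\,a_{nY}$ has length $o(|n|)$. The bound on $\|Y\|$ then follows from \eqref{eqflat}.

\medskip
{\bf Setting (A).} Write $\mathbf H$ as the stabilizer of a line $kv$ in an algebraic representation of $\GL_d$. It acts on this line by a character $\psi$. Fix $\omega$ for which \eqref{eqose} holds and for which $\log|\psi(g_n)|=nb+o(|n|)$ as $n\to\pm\infty$, for some real $b$. By Birkhoff's theorem, almost every $\omega$ will do.

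Let $\mathbf T$ be the diagonal torus of $\GL_d$ for the basis $(e_i)$, and view $\chi=(\chi_i)$ as an element of $X_*(\mathbf T)\otimes\R$. Choose $t_n\in\mathbf T(k)$ whose entries have absolute values $e^{n\chi_i+O(1)}$. By \eqref{eqose}, we have $\|g_nt_n^{-1}\|\leq e^{o(|n|)}$. Since $\det g_n=1$, letting $n$ tend to $+\infty$ and to $-\infty$ gives $\sum\chi_i=0$. So $|\det(g_nt_n^{-1})|\asymp1$, and the inverse of $g_nt_n^{-1}$ also has norm at most $e^{o(|n|)}$.

Let $\alpha$ run over the weights of $\mathbf T$ which occur in $v$. Then
$$nb+o(|n|)=\log\|g_nv\|=\log\|t_nv\|+o(|n|)=\max_\alpha\,n\alpha(\chi)+o(|n|).$$
Using both signs of $n$, we find that $\alpha(\chi)=b$ for all these $\alpha$. Let $\mathbf T_\chi\subset\mathbf T$ be the common kernel of the characters which vanish on $\chi$. It is a split torus, and $\chi\in X_*(\mathbf T_\chi)\otimes\R$. All the weights $\alpha$ agree on $\mathbf T_\chi$, so this torus stabilizes $kv$ and is contained in $\mathbf H$.

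The maximal $k$-split tori of a smooth connected affine $k$-group are conjugate under its $k$-points \cite[Thm.~C.2.3]{CGP}. Hence there is $c\in H$ with $c^{-1}\mathbf T_\chi c\subset\mathbf A$. Let $Y\in\g b$ be the image of $-\chi$ under this conjugation. Then $t_nc\,a_{nY}c^{-1}$ stays bounded, as required.

\medskip
{\bf Setting (B).} We use the notation of Section \ref{secflat}. The above argument, applied to $H'$, gives a hyperbolic element $Y_0\in\g h'$ with $\ell(g_n\exp nY_0)=o(|n|)$.

The ideal $\g h+\g c$ contains $[\g h',\g h']+\g c$, which is the common kernel of the differentials of the functions $\log|\psi|$, for $\psi$ an algebraic character of $H'$. The projection $\g h'\to\g h'/(\g h+\g c)$ therefore integrates to a homomorphism on the identity component $H'_e$ which is $O(1+\ell)$. This homomorphism is trivial on $\Ad H$. Evaluating it at $\Ad(g_n\exp nY_0)$ shows that $Y_0\in\g h+\g c$.

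The element $Y_0$ is conjugate under $H'_e$ to an element $Y_1$ of $\g a'$. Since $[\g a',\g h']\subset\g h$, the group $H'_e$ is the product of its normal subgroup $\Ad H$ and of the centralizer of $\g a'$. So we may take $Y_0=\Ad(c)Y_1$ with $c\in H$. Then $Y_1\in\g a'\cap(\g h+\g c)$, and $Y=j(Y_1)$ has the required property.
\end{proof}

\subsection{Cutting words into good blocks}
\bq
We turn this almost sure statement into a statement about all words.
\eq

Fix a lattice $\g b_\Z$ in $\g b$ and a number $\eta>0$.

\begin{Def}
A word $(h_1,\dots,h_N)\in\Omega^N$ is \emph{good} if
$$h_2\cdots h_{N-1}=c\,a_Yc'$$
for some $Y\in\g b_\Z$ with $\|Y\|\leq R_0N$ and some $c,c'\in H$ with $\ell(c),\ell(c')<\eta N$. Otherwise it is \emph{bad}.
\end{Def}

The good words form an open subset of $\Omega^N$. Goodness does not depend on the first and last letters; these will be used for smoothing. When $N$ divides $n$, the \emph{$N$-blocks} of a word of length $n$ are the $n/N$ consecutive subwords of length $N$ into which it splits.

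\begin{Lem}\label{lemcut}
Let $N_0\geq8$ be a power of $2$. There is a power of $2$, say $n\geq N_0$, with the following property. For every word of $\Omega^n$ there is a power of $2$, say $N$, with $N_0\leq N\leq n$, such that at most $\eta n/N$ of the $N$-blocks of this word are bad.
\end{Lem}

\begin{proof}
Let $\mathcal B_N\subset\Omega^\Z$ be the set of sequences which have a bad subword of length $N$ covering the position $0$. It is closed. By Proposition \ref{proose} and \eqref{eqflat}, for any shift-invariant probability measure $\mathbb P$, almost every sequence belongs to only finitely many $\mathcal B_N$. Hence $\mathbb P(\mathcal B_N)\to0$.

Suppose that the lemma fails. For each power of $2$, $n\geq N_0$, choose a word of length $n$ for which no $N$ works. Extend it periodically, and let $\mathbb P_n$ be the invariant probability measure on its shift orbit. Then $\mathbb P_n(\mathcal B_N)>\eta$ for every power of $2$ with $N_0\leq N\leq n$. Let $\mathbb P$ be a weak limit point of the $\mathbb P_n$. It is shift-invariant. Since $\mathcal B_N$ is closed, $\mathbb P(\mathcal B_N)\geq\eta$ for every power of $2$ with $N\geq N_0$. This is a contradiction.
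\end{proof}

\subsection{The contribution of a good block}\label{secblock}
\bq
This is the only place where the inequality $(ii)$ is used.
\eq

Assume $(ii)$. It reads $\delta_\pi\geq\beta$, where
$$\beta:=\tfrac12\rho_{\g l}-\mu_\La-\rho_{\g g/\g h}.$$

\begin{Lem}\label{lemunif}
For every $\eps>0$ there is $r$ such that
$$|\langle\pi(a_Y)v,w\rangle|\ll e^{-\beta(Y)+\eps\|Y\|}\|v\|_r\|w\|_r$$
for all $Y\in\g b$ and all smooth $v,w$.
\end{Lem}

\begin{proof}
Let $Y_0\in\g b$ be a unit vector, and let $r_0$ be a Sobolev order for the rate $\beta(Y_0)-\eps/2$ along $Y_0$. For a unit vector $Y'$, \eqref{eqflat} gives $a_{tY'}=a_{tY_0}z$ with $\ell(z)\ll t\|Y'-Y_0\|+\log(2+t)$. By \eqref{eqsob} and the continuity of $\beta$, the required bound holds with $r=r_0$ for $Y=tY'$, uniformly for $Y'$ near $Y_0$. We conclude by compactness of the unit sphere.
\end{proof}

Fix a non-zero self-adjoint function $F\in C_c^\infty(G)$ and a compact set $Q\subset X$. Put
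$$\Phi=\Phi_\La(\overline F),\qquad T=1_Q\,\Pi(F)\,1_Q .$$
The functions $F_{x,y}$, for $x,y\in Q$, form a bounded subset of $C_c^\infty(H)$. If $k\neq\R$, this means that they are uniformly bounded, have supports in a fixed compact set, and are bi-invariant under a fixed open subgroup. From now on, $\Omega$ is a compact set containing their supports.

For a Borel set $E\subset\Omega^n$, let $T_n[E]$ be the operator on vector-valued $L^2$-functions on $Q$ whose kernel at $(x_0,x_n)$ is
$$\int_{Q^{n-1}}\int_E\ \prod_{i=1}^nF_{x_{i-1},x_i}(h_i)\ \pi(h_1\cdots h_n)\rmd\nu_H^{\otimes n}(h)\rmd x_1\cdots\rmd x_{n-1}.$$
It is additive in $E$. By \eqref{eqkernel} and Fubini's theorem,
\begin{equation}\label{eqT}
T_n[\Omega^n]=T^n,\quad T_{n+n'}[E\times E']=T_n[E]\,T_{n'}[E'],\quad\|T_n[E]\|\leq M_0^n,
\end{equation}
for a constant $M_0\geq\Phi$ depending only on $F$ and $Q$.

\begin{Lem}\label{lemgood}
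For every $\eps>0$ there is a constant $C_1$ with the following property. Let $\eta>0$, and let $N$ be large enough in terms of $\eps$ and $\eta$. If $E\subset\Omega^{N-2}$ is a Borel set and all the words of $\Omega\times E\times\Omega$ are good, then
$$\|T_N[\Omega\times E\times\Omega]\|\leq(\Phi\,e^{\eps+C_1\eta})^N .$$
\end{Lem}

\begin{proof}
Let $r$ be given by Lemma \ref{lemunif} for the value $\eps/2R_0$, and put $R=\eta N$. In this proof the constants do not depend on $\eta$, $N$ or $E$.

Our operator is $T\,T_{N-2}[E]\,T$. Its kernel at $(x,x')$ has the form
$$\int_{Q^2}\int_H\pi(F_{x,y})\,\pi(h)\,\pi(F_{y',x'})\rmd m_{y,y'}(h)\rmd y\rmd y' ,$$
where $m_{y,y'}$ is a complex measure on $H$. By goodness, this measure is carried by the union of the sets $H_Ra_YH_R$, for $Y\in\g b_\Z$ with $\|Y\|\leq R_0N$. By \eqref{eqcomp},
$$|m_{y,y'}|\leq\big(|F|^{*(N-2)}\big)_{y,y'}\;\nu_H .$$
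We bound the integral over one of the sets $H_Ra_YH_R$ by a product of three factors. We may assume that $R\geq1+\log(2+R_0N)$.

\emph{The volume.} By Lemma \ref{lemvol},
$$\nu_H(H_Ra_YH_R)\leq e^{\rho_{\g h}(Y)+CR}.$$

\emph{The density.} Let $h\in H_Ra_YH_R$ and $g=s(y)hs(y')^{-1}$. Let $B$ be the support of $F$. Apply \eqref{eqsmooth}, then Lemma \ref{lemvol} for $G$, then \eqref{eqmass} and \eqref{eqflat2}. We get
\begin{align*}
|F|^{*(N-2)}(g)&\ll e^{-\rho_{\g g}(Y)+CR}\int_{\theta(BgB)}\overline F^{\,*(N-4)}\rmd\nu_L\\
&\ll\Phi^N\,e^{-\rho_{\g g}(Y)+\frac12\rho_{\g l}(Y)-\mu_\La(Y)+CR}.
\end{align*}

\emph{The operator.} Write $h=c\,a_Yc'$ with $c,c'\in H_R$. For unit vectors $v$ and $w$, the vectors $\pi(c')\pi(F_{y',x'})v$ and $\pi(c^{-1})\pi(F_{x,y})^*w$ have Sobolev norms $\ll e^{CrR}$, by \eqref{eqsob}. So Lemma \ref{lemunif} gives
$$\|\pi(F_{x,y})\pi(h)\pi(F_{y',x'})\|\ll e^{-\beta(Y)+\eps N/2+CrR}.$$

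By the definition of $\beta$, the terms depending on $Y$ cancel in the product of these three bounds. There are $O(N^{\dim\g b})$ values of $Y$, and $Q$ has finite measure. The norm of our operator is therefore
$$\ll N^{\dim\g b}\,\Phi^Ne^{\eps N/2+C_1\eta N},$$
where $C_1$ depends on $r$ but not on $\eta$. This proves the lemma for large $N$.
\end{proof}

\subsection{Proof of the criterion}
\bq
We assemble the blocks and finish the proof of Theorem \ref{thmmain}.
\eq

\begin{proof}[Proof of $(ii)\Rightarrow(iii)$]
Both sides of $(iii)$ are continuous under uniform convergence with fixed compact support, so we may assume that $F$ is smooth. Since $\Phi_\La(\overline{F^**F})\leq\Phi_\La(\overline F)^2$, we may also assume that $F$ is self-adjoint. The norm of $\Pi(F)$ is the supremum of the norms of its compressions to compact sets $Q$. With the notation of Section \ref{secblock}, it therefore suffices to prove that $\|T\|\leq\Phi$.

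Fix $\eps>0$, let $C_1$ be given by Lemma \ref{lemgood}, and fix $\eta>0$. Choose a power of $2$, $N_0\geq8$, such that Lemma \ref{lemgood} applies to all $N\geq N_0$ and $4^{1/N_0}\leq e^\eps$. Let $n$ be given by Lemma \ref{lemcut}.

For $\omega\in\Omega^n$, let $N(\omega)$ be the least $N$ provided by that lemma. The \emph{record} of $\omega$ is the list which says, for each power of $2$ with $N_0\leq N'\leq N(\omega)$, which $N'$-blocks of $\omega$ are good. We partition $\Omega^n$ according to the record. The total number of blocks of all lengths $N_0,2N_0,\dots,n$ is at most $2n/N_0$. So there are at most $4^{n/N_0}\leq e^{\eps n}$ classes.

Let $\mathcal E$ be a class, and let $N$ be the common value of $N(\omega)$ on it. Since $N(\omega)$ is the \emph{least} suitable length, any word whose blocks of lengths at most $N$ follow the record of $\mathcal E$ belongs to $\mathcal E$. Each of these conditions concerns a block contained in a single $N$-block. None of them involves the first or the last letter of that $N$-block. Hence $\mathcal E$ is a product:
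$$\mathcal E=\prod_{i=1}^{n/N}(\Omega\times E_i\times\Omega),\qquad E_i\subset\Omega^{N-2}.$$
All the factors consist of good words, except for at most $\eta n/N$ of them. We apply Lemma \ref{lemgood} to the good factors and the trivial bound of \eqref{eqT} to the others. This gives
$$\|T_n[\mathcal E]\|\leq(\Phi\,e^{\eps+C_1\eta})^n(M_0/\Phi)^{\eta n}.$$
Since $T$ is self-adjoint, summing over the classes yields
$$\|T\|=\|T^n\|^{1/n}\leq\Phi\,e^{2\eps+C_1\eta}(M_0/\Phi)^\eta .$$
Let $\eta$ tend to $0$, and then let $\eps$ tend to $0$.
\end{proof}

\section{Examples}\label{secexa}

\subsection{Finite-dimensional inducing representations}
\bq
In this case the criterion only involves the Lie algebras.
\eq

A non-zero finite-dimensional unitary representation has $\delta_\pi=0$. This applies for instance to the characters used in Whittaker, Bessel and Shalika models.

\begin{Cor}
Let $G$ be reductive and let $\pi\neq0$ be a finite-dimensional unitary representation of $H$. Then $\Ind_H^G\pi$ is $\La$-tempered if and only if $\rho_{\g h}\leq\rho_{\g g/\g h}+2\mu_\La$ on $\mathcal Y$. In particular, the equivalence \eqref{eqBK} holds for algebraic subgroups over every local field.
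\end{Cor}

Here is a pair which has no analogue in characteristic zero.

\begin{Exa}
Let $k$ have characteristic $2$ and let $n\geq2$. The split group $H=\mathrm{SO}_{2n}(k)$ is a subgroup of $G=\mathrm{Sp}_{2n}(k)$. For $p\geq2$, the representation $L^2(G/H)$ is almost $L^p$ if and only if $p\geq n$.
\end{Exa}

Indeed, the weights of $\g g/\g h$ are the long roots. For $y_1\geq\dots\geq y_n\geq0$ one finds $\rho_{\g g/\g h}=2\sum y_i$ and $\rho_{\g g}=2\sum(n-i+1)y_i$. The maximum of their ratio is $n$.

\subsection{Restriction to a Levi factor}
\bq
When $H$ has a Levi factor, the criterion can be checked on any dense subspace, without Sobolev norms.
\eq

In setting (A), assume that $G$ is reductive and that $H=S\ltimes V$, with $S$ connected reductive and $V$ smooth connected unipotent. Assume also that $H$ lies in a parabolic subgroup $P$ whose unipotent radical contains $V$, and let $\g n$ be the Lie algebra of this radical. These assumptions hold when $H$ is connected reductive or parabolic. In characteristic zero they hold for every Zariski connected $H$, by \cite{BT}.

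On the Cartan subspace of $S$, the function
$$\mu_\La+\tfrac12(\rho_{\g p/\g h}+\rho_{\g n/\g v})$$
is sublinear, even and invariant under the Weyl group. It is thus the support function of a convex set $\La_S$.

\begin{Cor}\label{corlevi}
The representation $\Ind_H^G\pi$ is $\La$-tempered if and only if $\pi|_S$ is $\La_S$-tempered.
\end{Cor}

\begin{proof}
Since $\rho_{\g g/\g p}=\rho_{\g n}$, we have $\frac12\rho_{\g g}-\rho_{\g g/\g h}-\mu_\La=\frac12\rho_{\g s}-\mu_{\La_S}$. Apply Theorem \ref{thmmain} to the pair $(G,H)$ and to the pair $(H,H)$.
\end{proof}

For $H=P$ one has $\La_S=\La$. The case $H=P$, $k=\R$, $\La=\{0\}$ is the conjecture of Benoist and Kobayashi proved in \cite{Li}.

\begin{Exa}
Let $\pi$ be a unitary representation of $\GL_n(k)$ and let $s\geq0$. The representation of $\GL_{n+1}(k)$ induced from $\pi$ is $[-s,s]^{n+1}$-tempered if and only if $\pi$ is $[-s-\frac12,s+\frac12]^n$-tempered.
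\end{Exa}

Here $P=G$ and $\rho_{\g g/\g h}=\sum|y_i|$.

The last consequence extends Liang's Levi-domination principle \cite[Thm.~1.5]{Li}, without its explicit constant, to all $\La$ and all local fields.

\begin{Cor}
Let $\sigma$ be a unitary representation of $G=L\ltimes U$ whose restriction to $L$ is $\La$-tempered. For $L$-smooth vectors $v,w$, there is a constant $C$ such that
$$|\langle\sigma(lu)v,w\rangle|\leq C\,e^{\mu\kappa(l)}\,\Xi(l)\quad\text{for all $l\in L$ and }u\in U .$$
\end{Cor}

\begin{proof}
Theorem \ref{thmmain} with $H=G$ shows that $\sigma$ satisfies $(iii)$. Apply this to $F=f*\psi_j*lu*f'*\psi_j$, where $f,f'\in C_c(L)$ and $\psi_j\geq0$ is an approximate identity on $U$. Since $\overline F\leq|f|*l*|f'|$, in the limit we get
$$\|\sigma(f)\sigma(lu)\sigma(f')\|\leq\Phi_\La(|f|*l*|f'|).$$
We conclude as in \eqref{eqgard}.
\end{proof}

\end{document}
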